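# The Sharp Constant in the ε-Entropy for Damped Hyperbolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\eta^2u_{tt}+u_t=u_{xx}+u-u^3$ on the line, for small $\eta>0$. We prove that the $\varepsilon$-entropy per unit length of its attractor is $(1/\pi+o(1))\log(1/\varepsilon)$. Previously only the order of magnitude was known. The proof combines a maximum principle, which replaces the Sturm theory of parabolic equations, with a quantitative Sard lemma in large dimension. We also show that the topological entropy per unit length is zero.

## 1. Introduction

We return to the damped wave equation studied by Collet and Eckmann in [CE3]:
$$\eta^2u_{tt}+u_t=u_{xx}+U'(u),\qquad U(s)=s^2/2-s^4/4,\qquad x\in\mathbb R.\tag{1.1}$$
As in that paper, $0<\eta<\eta_0$ for a small constant $\eta_0$. Let $\mathcal K$ be the set of solutions which are defined and bounded on all of $\mathbb R^2$. The attractor is $\mathcal A=\{(u,u_t)(\cdot,0):u\in\mathcal K\}$.

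Let $N_L(\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$, in the norm of $W^{1,\infty}\times L^\infty$ on $[-L,L]$, which cover $\mathcal A$. These numbers are submultiplicative, so the $\varepsilon$-entropy per unit length is
$$H_\varepsilon=\lim_{L\to\infty}\frac{\log N_L(\varepsilon)}{2L}=\inf_L\frac{\log N_L(\varepsilon)}{2L}.\tag{1.2}$$
(The definition in [CE3] uses balls and divides by $L$. This changes $\varepsilon$ by at most a factor 2 and doubles $H_\varepsilon$.)

How many real numbers per unit length are needed to specify a point of $\mathcal A$? Our main result, Theorem 8.2, is that *for all $0<\eta<\eta_0$,*
$$\lim_{\varepsilon\to0}\frac{H_\varepsilon}{\log(1/\varepsilon)}=\frac1\pi.\tag{1.3}$$
This is the density of the unstable modes $|k|<1$ of $u=0$. It is also the constant of Kolmogorov and Tikhomirov [KT] for bounded functions with spectrum in $[-1,1]$.

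The bound $H_\varepsilon\le C\log(1/\varepsilon)$ is the main estimate of [CE3]. It followed the work [CE1, CE2] on parabolic equations. Zelik [Z1] proved upper and lower bounds of this order for damped hyperbolic equations in $\mathbb R^n$, with constants that do not match. See [MPS] for nonlinear damping and [Z2] for related invariants.

Volume contraction cannot give (1.3). At $u=0$ it yields the Lyapunov dimension, whose density tends to $\sqrt3/\pi$ as $\eta\to0$. Even in bounded domains there is a gap between the known bounds for the fractal dimension of gradient systems, namely the Morse index and the Lyapunov dimension [Z3, IKZ].

Two things have to be proved. The first is that the linearized flow along *any* orbit of $\mathcal K$ contracts all but about $1/\pi$ directions per unit length. For a parabolic equation this is suggested by Sturm's theorem [A], which is not available here. We use instead that $u_x$ solves the linearized equation. Its Wronskian with a solution of the adjoint equation has a potential, as in the classical Moutard transformation. We show that this potential obeys a maximum principle, apart from finitely many conditions for each place where $u$ dissipates energy.

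The second is to pass from this linear statement to a covering of $\mathcal A$. Here we follow ideas of Yomdin [Y1, Y2], with constants that must be controlled as the dimension grows.

We also find that the topological entropy per unit length, shown to be finite in [CE3], vanishes. This is expected from the energy arguments of [GS], and is known for gradient and for scalar reaction-diffusion equations [Z2, S]. Our proof gives no explicit value of $\eta_0$ and no rate in (1.3), and we make no claim for large $\eta$.

The plan is as follows. Section 2 contains pointwise bounds, and Section 3 a coarse covering of $\mathcal K$. Section 4 treats the limit problems needed for the maximum principle of Section 5. We count the non-contracting directions in Section 6 and prove the upper bound in Section 7. The lower bound and the main theorems are in Section 8.

## 2. Bounds on the attractor

We write $p=(x,t)$ and
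$$\mathcal L_V=\eta^2\partial_t^2+\partial_t-\partial_x^2+V .$$
The adjoint $\mathcal L_V^*$ has $-\partial_t$ in place of $\partial_t$. Given $u\in\mathcal K$, we put $\mathcal L=\mathcal L_{3u^2-1}$. Up to the end of Section 5, the positive constants $C,c$ do not depend on $\eta$ unless this is indicated. We decrease $\eta_0$ finitely many times.

For a constant $0<V\le1/(4\eta^2)$, the Green's function of $\mathcal L_V$ is positive (see [K]):
$$G_V=\frac{e^{-t/2\eta^2}}{2\eta}\,I_0\Big(\sqrt{\tfrac1{4\eta^2}-V}\,\sqrt{t^2/\eta^2-x^2}\Big)\mathbf 1_{|x|\le t/\eta}.$$
For $0\le\lambda\le1$ and $k^2<V-\lambda$ one has
$$\iint G_Ve^{\lambda t+kx}=\frac1{V-\lambda+\eta^2\lambda^2-k^2},\qquad \int G_V(0,t)e^{\lambda t}dt=\frac1{2\sqrt{V-\lambda+\eta^2\lambda^2}}.\tag{2.1}$$
Since $G_V$ decreases in $|x|$, the measure $|\partial_xG_4|$ integrates $e^{|x|+|t|}$, uniformly in $\eta\le1/4$. For $0<\sigma\le1$ let $d_\sigma$ be the Euclidean distance in the variables $(x/\sigma,t/\sigma^2)$.

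**Lemma 2.1.** *Let $\eta\le\sigma/4$, and let the function $V$ and all its derivatives be bounded. Let $w$ be a bounded solution of $\mathcal L_Vw=g$ or of $\mathcal L^*_Vw=g$. Assume $|w|\le\omega$ and $|\partial^\alpha g|\le C\omega$ for $|\alpha|\le4$, where $\omega(q)\le e^{d_\sigma(p,q)}\omega(p)$ for all $p,q$. Then*
$$|\partial_x^i\partial_t^jw|\le C\sigma^{-i-2j}\omega$$
*for $i+2j\le4$, and for all $i,j$ if $g=0$.*

**Proof.** Scaling and time reversal reduce us to $\sigma=1$ and $\mathcal L_V$. For the space derivatives, use induction in
$$\partial_x^iw=\partial_xG_4*\partial_x^{i-1}\big((4-V)w+g\big).$$
For the time derivatives, note that $w_t$ is the convolution in time of $w_{xx}-Vw+g$ with $\eta^{-2}e^{-t/\eta^2}\mathbf 1_{t>0}$. ∎

**Lemma 2.2.** *Every $u\in\mathcal K$ satisfies $|u|\le1$, $|\partial^\alpha u|\le C_\alpha$, and*
$$\int_{t_0}^{t_0+T}\!\!\int_{-L}^Lu_t^2\,dx\,dt\le C(L+T).\tag{2.2}$$

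**Proof.** The induction above, applied to $u=G_4*(5u-u^3)$, bounds all derivatives in terms of $m=\sup|u|$. As in [F, CE3], consider a localized energy
$$E=\int e^{-|x-x_0|/2}\big(\tfrac12\eta^2u_t^2+\eta^2uu_t+\tfrac12u_x^2+\tfrac14u^4\big)dx .$$
Multiplying (1.1) by $u+u_t$ gives $E'\le-cE+C$. Hence $E\le C$ and $m\le C$. The same inequality keeps solutions with smooth bounded data bounded in the future.

For $\Lambda=1/(4\eta^2)$ large, $(\Lambda+1)s-s^3$ increases on $[-m,m]$. From $u=G_\Lambda*((\Lambda+1)u-u^3)$ we get $\Lambda m\le(\Lambda+1)m-m^3$, so $m\le1$. Finally, (2.2) follows from
$$\partial_t\big(\tfrac12\eta^2u_t^2+\tfrac12u_x^2-U(u)\big)+u_t^2=\partial_x(u_xu_t).\qquad∎$$

We need finer bounds where $u$ is near $\pm1$. Put $y=1-u^2$, so that $\mathcal L=\mathcal L_2-3y$.

**Lemma 2.3.** *Let $g$ and $\mathcal Lg$ be bounded. Assume $\mathcal Lg\ge0$ on a set $S\subset\{y\le1/3\}$, while $g\ge c_1>0$ and $|\mathcal Lg|\le C_1$ off $S$. If $\eta$ is small in terms of $C_1/c_1$, then $g\ge0$.*

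**Proof.** Let $V=3u^2-1+(2+C_1/c_1)\mathbf 1_{S^c}$. Then $\mathcal L_Vg\ge0$ and $1\le V\le\Lambda=1/(4\eta^2)$. Therefore $g\ge G_\Lambda*((\Lambda-V)g)$, and $\inf g\ge(1-1/\Lambda)\min(\inf g,0)$. ∎

Let $\Phi(s)=s-\frac12s^{3/2}$, and take $s=y+\nu>0$ with $0\le\nu\le1$. One computes $\mathcal L_2y=2y^2+2u_x^2-2\eta^2u_t^2$. Hence, where $s\le1$,
$$\mathcal L_2\Phi(s)\ge\tfrac12s^{3/2}-2\eta^2u_t^2-\tfrac32s^{-1/2}\eta^2u_t^2 .$$
So there is a constant $s_0\le1/3$ such that
$$\mathcal L\Phi(s)\ge\tfrac18s^{3/2}\qquad\text{where } s\le s_0\text{ and }\eta|u_t|\le s/4.\tag{2.3}$$

**Lemma 2.4.** *One has $|\partial^\alpha u|\le C_\alpha y$ for $|\alpha|\ge1$. In particular, unless $u\equiv\pm1$, one has $y>0$ and $|\nabla\log y|\le C$.*

**Proof.** Let $v$ be $u_x$ or $u_t$, so that $\mathcal Lv=0$. Fix $K$ with $Ks_0/4\ge1+\sup|\nabla u|$. The bound $|v|\le K(y+\nu)$ holds for $\nu=1$. If it holds for $2\nu$, then $\eta|u_t|\le(y+\nu)/4$ for small $\eta$. Lemma 2.3 and (2.3), applied to $K\Phi(y+\nu)\pm v$, then give the bound for $\nu$. Thus $|v|\le Ky$. For higher derivatives, apply Lemma 2.1 to $v$ with $\omega=Ky$ and a small fixed $\sigma$. ∎

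## 3. A coarse covering

By (2.2), solutions vary slowly in time in most of space-time. This has the following consequence.

**Proposition 3.1.** *Fix $K$. For large $T$ and $L\ge T$, the set $\mathcal K$ splits into at most $\exp(LT^{19/20})$ classes with this property: two solutions in one class, and their first derivatives, differ by at most $T^{-K}$ on $[-L,L]\times[-T,0]$.*

**Proof.** Tile the rectangle by squares $Q$ of side $R=T^{1/5}$. Call $Q$ *quiet* if $\iint_{3Q}u_t^2\le R^{-2}$. By (2.2), at most $CLR^2$ squares are not quiet. We claim that on a quiet square
$$|\partial_x^i\partial_t^ju|\le C_{ij}R^{-j/3}.\tag{3.1}$$

All derivatives of $u$ are bounded. By interpolation, if one of them has $L^2$ norm at most $R^{-\gamma+o(1)}$ on a square between $Q$ and $3Q$, then its own derivatives obey the same bound there, in $L^2$ and in $L^\infty$. We show by induction, on squares shrinking towards $2Q$, that $w=\partial_t^ju$ obeys this bound with $\gamma=(j+1)/2$.

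For $j=1$ this is the definition. In general, $g=\mathcal Lw$ is a sum of products of time derivatives of $u$, of total order $j$, with at least two differentiated factors. So $\|g\|_2\le R^{-(j+2)/2+o(1)}$. Multiply $\mathcal Lw=g$ by $\chi w_t$, where $\chi$ is a cutoff with $|\nabla\chi|\le C/R$. Since $|u_t|\le R^{-1+o(1)}$, we get
$$\iint\chi w_t^2\le R^{-1+o(1)}\iint_{\operatorname{supp}\chi}(w^2+|\nabla w|^2)+\iint\chi g^2\le R^{-(j+2)+o(1)}.$$
This completes the induction and proves (3.1).

On a rectangle of area $S$ with sides at least 1, a family with uniform bounds on all derivatives is covered by $\exp(ST^{o(1)})$ sets of $C^1$ diameter $T^{-K}$ [KT]. By (3.1) and a rescaling of time, a quiet square counts with $S=R^{5/3}$. We also record which squares are quiet. The logarithm of the number of classes is then at most $(LTR^{-1/3}+LR^4)T^{o(1)}\le LT^{19/20}$. ∎

## 4. Two limit problems

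We use Widder's theorem [W]: a nonnegative solution of $f_t=f_{xx}$ on $\mathbb R^2$ has the form $\int e^{kx+k^2t}d\mu(k)$ with $\mu\ge0$.

**Lemma 4.1.** *Let either $k=0$ and $\psi=x$, or $k=1$ and $\psi=\sin x$. Let $w_t=w_{xx}+k^2w$ on $\mathbb R^2$, with $|w|\le\omega$ and $\log\omega$ Lipschitz. Assume that $Y\ge0$ satisfies*
$$Y_x=w\psi,\qquad Y_t=w_x\psi-w\psi_x .$$
*If $k=1$, assume also that $\omega\le CY$ on $\{\psi=0\}$. Then $w\equiv0$.*

**Proof.** The function $w$ is real analytic, and each of its derivatives is $O(\omega)$. Define $W$ by
$$W_{xx}+k^2W=w,\qquad W(0,t)=-Y(0,t),\qquad W_x(0,t)=\int_0^tw_x(0,s)\,ds .$$
Then $W_t=w$, so $W$ solves the same equation as $w$, and $Y=W_x\psi-W\psi_x$. The parts which are even in $x$ satisfy
$$\psi^2(W_e/\psi)_x=Y_e\ge0,\qquad W_e(0,t)\le0.\tag{4.1}$$

*The case $k=0$.* If $W_e(x_0,t_0)>0$, then $W_e(x,t_0)\ge c|x|-C$ by (4.1). This forces $W_e(0,t)\to+\infty$, which is impossible. So $-W_e\ge0$, and by (4.1) it grows at most linearly in $x$. By Widder's theorem it is constant. Hence $Y_e$ is constant and $Y$ is bounded.

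Integrating $(W/x)_x=Y/x^2$ for the odd parts, we find that $W-c(t)x$ is bounded on $\mathbb R^2$ for a suitable $c(t)$. Thus $w(\cdot,t-s)$ is the second derivative of a function bounded uniformly in $s$. The heat kernel gives $w(\cdot,t)=O(1/s)$, so $w=0$.

*The case $k=1$.* We first show, without the last hypothesis, that a zero of $Y$ forces $w\equiv0$. If the zero is not on $\{\psi=0\}$, apply the strong maximum principle to $Y_t=Y_{xx}-2(\psi_x/\psi)Y_x$. It shows that $Y$, and hence $w$, vanishes on an open set.

Otherwise we may assume the zero is $(0,t_0)$. Then (4.1) gives $W_e(\cdot,t_0)\ge0$ on $(-\pi,\pi)$, and $W_e(\pm\pi,t)=Y_e(\pi,t)\ge0$ for all $t$. Hence $W_e\ge0$ in the strip for $t>t_0$. Since $W_e(0,t)\le0$, it vanishes there. So do $Y_e$, $Y$ and $w$.

It follows that $\omega\le CY$ everywhere. Indeed, otherwise normalized translates converge to a solution for which $Y$ has a zero. That limit has $Y\equiv0$, against the last hypothesis.

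Thus $\lambda=\sup Y_t/Y$ is finite. Taking a limit of normalized translates, we may assume it is attained. The pair $(\lambda w-w_t,\lambda Y-Y_t)$ satisfies the same equations, and its second member is nonnegative with a zero. So $w=e^{\lambda t}\phi(x)$ and $Y_t=\lambda Y$, where $\phi''=(\lambda-1)\phi$.

Suppose $\lambda\ne0$. Then $\phi'\sin x-\phi\cos x$ has a strict constant sign. For $\lambda\ge1$ this is impossible, because $\phi(j\pi)$ would alternate in sign. For $\lambda<1$ it is impossible because this expression is a trigonometric polynomial of mean zero. Hence $\sup Y_t/Y=0$, and likewise $\inf Y_t/Y=0$. So $Y_t=0$, which gives $w=c\sin x$ and $Y_x=c\sin^2x$. Positivity of $Y$ forces $c=0$. ∎

At small amplitude and large distances, the equation becomes the Cauchy–Riemann equation.

**Lemma 4.2.** *Let $R_n\to\infty$, $\eta_n\to0$, and $\zeta=(x-x_n+2i(t-t_n))/R_n$. Let $O\subset\mathbb C$ be open and $m\ge1$. Assume that, locally uniformly for $\zeta\in O$, the real functions $f_n$ and their $(x,t)$-derivatives up to order $m+1$ are bounded and $\mathcal L_{-1}f_n=o(1/R_n)$. Then there are a subsequence and a holomorphic $A$ on $O$ such that*
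$$\partial_x^jf_n-\operatorname{Re}\big(i^jA(\zeta)e^{ix}\big)\to0,\qquad j\le m,$$
*locally uniformly in $O$. For $\mathcal L_{-1}^*$ the same holds with $i^je^{ix}$ replaced by $(-i)^je^{-ix}$.*

**Proof.** Let $\chi(\zeta)$ be a cutoff in $O$. Then $\mathcal L_{-1}(\chi f_n)=O(1/R_n)$, on a set of area $O(R_n^2)$. Put $A_n=2\varphi*(e^{-ix}\chi f_n)$, where $\hat\varphi$ is smooth, has small support, and equals 1 near the origin.

On that support, the symbol of $e^{-ix}\mathcal L_{-1}e^{ix}$ is that of $\partial_t-2i\partial_x$ up to quadratic terms. By Mikhlin's theorem, $\|\nabla A_n\|_{L^4}\le CR_n^{-1/2}$. So $A_n$ is bounded in $W^{1,4}$ as a function of $\zeta$. Its limits are holomorphic where $\chi=1$.

Finally, any limit of translates of $\chi f_n$ is a bounded solution of $f_t=f_{xx}+f$ on $\mathbb R^2$. Its spectrum consists of two points, so it has the form $\operatorname{Re}(ce^{ix})$, and the corresponding limit of $A_n$ is $c$. This gives the asserted convergence. ∎

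## 5. A maximum principle

We write $\|w\|_t$ for the norm of $(w,w_t)(\cdot,t)$ in $H^8\times H^7$. A *condition* means a continuous linear condition on $w$.

**Proposition 5.1.** *For $\eta<\eta_0$ there is a constant $C_\eta$ with the following property. Let $u\in\mathcal K$, $u\not\equiv\pm1$. Let $L\ge2$, let $J$ be an interval of length at most $L$, and let $Q$ be the $C_\eta$-neighborhood of $[-L,L]\times J$. Consider the solutions of $\mathcal L^*w=0$ which vanish for $|x|\ge L$, $t\in J$. After imposing at most $C_\eta(1+\iint_Qu_t^2)$ conditions, one has*
$$\|w\|_t\le C_\eta L^3\big(\|w\|_{t_1}+\|w\|_{t_2}\big)\qquad\text{for all }t_1\le t\le t_2\text{ in }J.\tag{5.1}$$

The proof uses three small parameters. We choose first $\sigma$, then $\kappa$, then $\delta=\delta(\kappa)\le\kappa$, and we take $\eta\le\sigma^2$ small. Constants do not depend on these parameters unless indicated.

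### 5.1. The potential and the weights

Let $\psi=u_x$. Since $\mathcal L\psi=0$ and $\mathcal L^*w=0$, there is a function $\Xi$, vanishing at $x=-\infty$, with
$$\Xi_x=w\psi+\eta^2(w\psi_t-w_t\psi),\qquad \Xi_t=w\psi_x-w_x\psi.\tag{5.2}$$
Our first condition is that $\Xi$ vanish at $x=+\infty$. The others are $w=\Xi=0$ on a net in the part of $[-L,L]\times J$ lying within $1/\delta$ of $\{|u_t|\ge\delta\}$. The mesh depends only on $\delta$ and is fixed in Lemma 5.2. Since $\nabla u_t$ is bounded, the number of conditions is as stated.

Fix $t_1<t_2$ in $J$, and put
$$\Omega=\mathbb R\times(t_1,t_2),\qquad \mathcal D=\{|u_t|\ge\delta\}\cup\Omega^c .$$
Let $B>0$ bound $|\Xi|$ and the derivatives of $w$ up to order 6, within distance $1/\delta$ of $\partial\Omega$. We can take $B\le C_{\eta,\delta}\sqrt L\,(\|w\|_{t_1}+\|w\|_{t_2})$. We multiply $w$ and $\Xi$ by a cutoff in time which equals 1 near $\Omega$ and vanishes at distance 1 from it. Then (5.2) still holds in $\Omega$, and $\mathcal L^*w$ is $O(B)$ and supported in $\Omega^c$.

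Define a local amplitude $a$, a local length $\rho$, and an envelope $\omega$ of $w$ by
$$a(p)=\sup_q e^{-|p-q|/2}\max\big(|u(q)|,\mathbf 1_{\Omega^c}(q)\big),$$
$$\rho(p)=\inf_q\max\big(\|p-q\|,\ \kappa\,a(q)^{-2/3}\big),\qquad \|(x,t)\|=|x+2it|,$$
$$\omega(p)=\sup_qe^{-d_\sigma(p,q)}\max\big(|w(q)|,B\,\mathbf 1_{\Omega^c}(q)\big).$$
Put $b=(\kappa/\rho)^{3/2}$ and $\hat\psi=ay$. The function $\rho$ is 1-Lipschitz for $\|\cdot\|$, and $\rho\le CL$. We have $a\le b$, and $b\le e^{\rho/2}a$. The function $\log\hat\psi$ is Lipschitz. Since $\max(a,y)\ge1/2$, Lemmas 2.1 and 2.4 give
$$|\partial^\alpha u|\le Ca,\qquad|\partial^\alpha\psi|\le C\hat\psi,\qquad|\partial_x^i\partial_t^jw|\le C\sigma^{-i-2j}\omega\quad(i+2j\le4).\tag{5.3}$$
Let $\mathcal N=\{|\psi|\le C_0\eta\hat\psi\}$, where $C_0$ is so large that $2\eta|\eta\psi_t\pm\psi_x|<|\psi|$ off $\mathcal N$.

Let $M$ be the least number such that
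$$|\Xi|+\eta|w\psi|\le M\quad\text{everywhere},\tag{5.4}$$
$$|\Xi|+\sigma^2\hat\psi\,\omega\le M\quad\text{on }\mathcal N,\tag{5.5}$$
$$|\Xi|+\rho\,b\,\omega\le M\quad\text{on }\{\rho\ge1\}.\tag{5.6}$$
We shall prove that $M\le B/\delta$. **Assume that $M>B/\delta$.** The left sides have upper limit at most $B$ at infinity, so one of the three inequalities is an equality at some point $p$. Changing the sign of $w$, we may assume $\Xi(p)\ge0$. We put $Y=M-\Xi\ge0$.

### 5.2. Preliminary bounds

By Lemma 2.2 and compactness, we can choose $\delta(\kappa)$ with the following property. If $\operatorname{dist}(q,\mathcal D)\ge1/(2\delta)$, then on the disc of radius $1/\kappa$ around $q$, the function $u$ is within $\kappa^3$, in $C^2$, of a stationary solution $\bar u$ with $\bar a=\sup|\bar u|\le1$.

The identities $\bar u''=-\bar u(1-\bar u^2)$ and $\frac12\bar u'^2+U(\bar u)=U(\bar a)$ give
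$$|\bar u'|+|\bar u''|\ge c\,\bar a(1-\bar u^2).$$
(Use the first where $|\bar u|\ge\bar a/2$ and the second elsewhere.) If moreover $\rho(q)$ is bounded, then $a(q)\ge c\kappa^{3/2}$. For small $\kappa$ we then have, at $q$,
$$c\bar a\le a\le2\bar a,\qquad|\psi|+|\psi_x|\ge c\hat\psi-C\kappa^3.\tag{5.7}$$

**Lemma 5.2.** *One has $a\omega\le CM$. In $\Omega$ one has $|\partial^\alpha\Xi|\le CyM$ for $|\alpha|=1,2$. Within distance $1/\delta$ of $\mathcal D$ one has $|w|+|\Xi|\le C\delta M$.*

**Proof.** Let $m=\sup a|w|+B$. Lemma 2.1 with $\sigma=1$ bounds $w$ and its first two derivatives by $Cm/a$. So $|\partial^\alpha\Xi|\le Cym$ in $\Omega$. Within $1/\delta$ of $\{|u_t|\ge\delta\}$ we have $a\ge c\delta e^{-1/2\delta}$. A sufficiently fine net therefore gives $|w|+|\Xi|\le\delta m+2B$ within $1/\delta$ of $\mathcal D$.

It remains to show that $a|w|\le m/2+CM$ at every point $q$. This is clear near $\mathcal D$. It follows from (5.6) if $\rho(q)\ge1$.

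If $y(q)\le y_1$, write $\mathcal L_2^*w=3yw+O(B)$. By Lemma 2.4, $y(q+z)\le y_1^ce^{|z|/4}$. Then (2.1) gives $a|w|\le Cy_1^cm+CB$ at $q$. This suffices for a small constant $y_1$.

In the remaining case, (5.7) gives $|\psi|+|\psi_x|\ge ca$ at $q$. For a small constant $h$, one of the two horizontal segments $I$ of length $h$ ending at $q$ satisfies
$$\Big|\int_I\psi\Big|\ge\frac12\int_I|\psi|\ge cah^2 .$$
By (5.2), $|\int_Iw\psi|\le2M+C\eta^2m$. Hence $a|w|\le Chm+Ch^{-2}(M+\eta^2m)$ at $q$. Choose $h$ small, and then $\eta$. ∎

**Lemma 5.3.** *Where $\rho\le1$ and $Y\le M/2$, one has $|\psi|+|\psi_x|\ge c\hat\psi$.*

**Proof.** Such points are farther than $1/\delta$ from $\mathcal D$, so (5.7) settles the case $y\ge1/3$.

Let $K\ge1$ be such that $|u_t|\le Ky$. Choose a smooth function $h\ge1/4$ with $h(s)=4K$ for $|s|\le1/4$ and $h(s)=1/4$ for $|s|\ge1/2$. Put
$$g=h(\Xi/M)\,\Phi(y)\pm u_t .$$
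By (2.3) and Lemma 5.2, $\mathcal Lg\ge y^{3/2}/32-Cy^2\ge0$ on $\{y\le y_2\}$, for a small constant $y_2$. Off this set, $|\mathcal Lg|\le C$ and $g\ge y_2/16$, because at each point either $|\Xi|\le M/4$ or $|u_t|\le\delta$.

Lemma 2.3 gives $g\ge0$. Thus $|u_t|\le y/4$ where $Y\le M/2$. If also $y\le1/3$, then $|\psi_x|=|uy-u_t-\eta^2u_{tt}|\ge y/2$. ∎

### 5.3. Equality is impossible

In the next two proofs we take sequences of counterexamples, pass to subsequences, and omit the index. Lemma 4.1 is applied after the change $(w,t)\to(-w,-t)$.

**Lemma 5.4.** *If $\sigma$ is small enough, equality cannot hold in (5.5) at $p$.*

**Proof.** Otherwise take a sequence with $\sigma\to0$, and use the variables $(x/\sigma,t/\sigma^2)$. Put $\psi_\sigma=|\psi|+\sigma\hat\psi$. In these variables, (5.2) and (5.3) give
$$|\nabla Y|\le C\sigma\psi_\sigma\omega\ \text{ in }\Omega,\qquad\psi_\sigma(q')\le C(1+s)e^{C\sigma s}\psi_\sigma(q),\quad s=d_\sigma(q,q').\tag{5.8}$$

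Consider any point $q$ at which
$$Y\le C\sigma\psi_\sigma\omega.\tag{5.9}$$
By Lemma 5.2, $Y(q)\le C\sigma M$, so $q$ is far from $\mathcal D$. By (5.6), $\rho(q)<1$. So Lemma 5.3 applies at $q$. Centered at $q$, the functions $\psi$, $w$, $Y$, divided by the values at $q$ of $\psi_\sigma$, $\omega$, $\sigma\psi_\sigma\omega$, converge to limits $\ell$, $w_\infty$, $Y_\infty$. Here $\ell(x)$ is affine and not identically zero, $w_\infty$ solves the backward heat equation, $Y_\infty\ge0$, and
$$\partial_xY_\infty=-w_\infty\ell,\qquad\partial_tY_\infty=\ell\,\partial_xw_\infty-w_\infty\ell' .$$
By Lemma 4.1, $w_\infty=0$ if $\ell$ is not constant.

The point $p\in\mathcal N$ satisfies (5.9), and there $\ell=cx$. So $w_\infty=0$ and $Y_\infty\equiv1$. Let $q$ realize the supremum defining $\omega(p)$. Then $d_\sigma(p,q)\to\infty$. Let $\mathbf e$ be the limiting unit vector from $p$ to $q$. The limit of $\omega/\omega(p)$ is at least $e^{\mathbf e\cdot z}$. On the line $x=0$, which is a limit of zeros of $\psi$, it is at most 1 by (5.5). Hence $\mathbf e$ is horizontal, say $\mathbf e=(1,0)$.

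Along the segment from $p$ to $q$ we have $\omega=\omega(p)e^s$. Integrating (5.8), we see that (5.9) holds along the whole segment, which in particular stays in $\Omega$. Now take the limit centered at $q$. It satisfies $|w_\infty(0)|=1$, so $\ell$ is constant.

Since $\omega(q')\le\omega(p)e^{d_\sigma(p,q')}$, this limit has $|\nabla Y_\infty|\le Ce^x$. By (5.9), $Y_\infty(x,0)\le Ce^x$ for $x\le0$. Thus $0\le Y_\infty\le Ce^x$ on $\mathbb R^2$, and $Y_\infty$ solves the backward heat equation. Widder's theorem gives $Y_\infty=0$, which contradicts $w_\infty(0)\ne0$. ∎

We now fix $\sigma$, and allow constants to depend on it.

**Lemma 5.5.** *If $\kappa$ and $\eta$ are small enough, equality cannot hold in (5.6) at $p$.*

**Proof.** Otherwise take a sequence with $\kappa,\eta\to0$, and put $R=\rho(p)$.

*Case 1: $R$ is bounded.* If $\operatorname{dist}(p,\mathcal D)\le1/(2\delta)$, Lemma 5.2 gives $Y(p)\ge M/2$ and $a\omega(p)=o(M)$, so equality fails. Otherwise (5.7) applies, and $\bar a$ is of order $\kappa^{3/2}$. After a translation, $\psi/\bar a\to\sin x$.

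The limits of $w/\omega(p)$, $\omega/\omega(p)$ and $Y/(\bar a\,\omega(p))$ satisfy the hypotheses of Lemma 4.1 with $k=1$. The last hypothesis comes from (5.5). So the limit of $w/\omega(p)$ is zero, and the limit of $\omega/\omega(p)$ is bounded.

Let $q$ realize $\omega(p)$. If $d_\sigma(p,q)$ is bounded, the first of these limits is not zero. If not, the second grows exponentially along a ray. Either way we have a contradiction.

*Case 2: $R\to\infty$.* Use the variable $\zeta$ of Lemma 4.2, centered at $p$. Then $\rho/R$ converges to a 1-Lipschitz function $r$ with $r(0)=1$. Let $O$ be the component of $\{r>0\}$ containing 0. It contains the open unit disc.

By (5.6), $|\nabla Y|\le Ca\omega\le CY/\rho$. So $Y/Y(p)$ converges on $O$ to a positive function $Y_\infty$. Locally in $O$ we have $u^2\le b^2=o(1/R)$. Lemma 4.2 therefore applies to $u/b(p)$ and to $w/\omega(p)$, and gives holomorphic amplitudes $A$ and $Z$. Averaging (5.2) over the oscillations, and using (5.6), we get
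$$dY_\infty=-\tfrac12\operatorname{Re}(iAZ\,d\zeta),\qquad|Z|\le Y_\infty r^{1/2}\quad\text{on }O.\tag{5.10}$$
Thus $Y_\infty$ is harmonic, and $\Delta(-\log Y_\infty)=|\nabla\log Y_\infty|^2$.

By (5.6), $\omega\le(1+o(1))\omega(p)$ at bounded distance from $p$. So the point realizing $\omega(p)$ is at $d_\sigma$-distance less than 1 from $p$. Hence $|Z(0)|=1$, and the inequality in (5.10) is an equality at 0.

Let $q$ realize the infimum defining $\rho(p)$, and let $\zeta_0$ be its limiting position. Then $|\zeta_0|\le1$ and $a(q)\ge b(p)$.

Suppose first that $r(\zeta_0)=0$. Then $|\zeta_0|=1$ and $r\le|\zeta-\zeta_0|$. The function
$$\log|Z|-\log Y_\infty-\tfrac12\log|\zeta-\zeta_0|$$
is subharmonic and nonpositive on $O$, and it vanishes at 0. So it vanishes identically. It follows that $Y_\infty=1$, $|Z|=|\zeta-\zeta_0|^{1/2}$ and $r=|\zeta-\zeta_0|$ on $O$. The last identity forces $O=\mathbb C\setminus\{\zeta_0\}$. No single-valued holomorphic function on this set has modulus $|\zeta-\zeta_0|^{1/2}$.

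Suppose next that $r(\zeta_0)>0$, so that $\zeta_0\in O$. Since $a\le b\le Cb(p)$ within distance $cR$ of $q$, the supremum defining $a(q)$ is attained at bounded distance from $q$. Hence $|A(\zeta_0)|\ge1$. The definition of $\rho$ also gives
$$r(\zeta)\le\max\big(|\zeta-\xi|,\ |A(\xi)|^{-2/3}\big),\qquad\xi\in O .$$
Near $\zeta_0$, let $f=(A/A(\zeta_0))^{-2/3}$ with $f(\zeta_0)=1$, and let $\phi(\xi)=\xi-\zeta_0f(\xi)$. Then $\phi(\zeta_0)=0$ and $r\circ\phi\le|f|$. The subharmonic function
$$\log|Z\circ\phi|-\log Y_\infty\circ\phi-\tfrac12\log|f|$$
therefore has a maximum at $\zeta_0$. So $Y_\infty\circ\phi$ is constant.

If $\phi$ is not constant, (5.10) gives $AZ\equiv0$, which is false. If $\phi\equiv0$, then $\xi^3A(\xi)^2$ is a nonzero constant on $O$, which is impossible because $0\in O$. ∎

**Proof of Proposition 5.1.** It remains to exclude equality in (5.4). Put $Y^\pm=Y\mp\eta w\psi\ge0$. In $\Omega\setminus\mathcal N$, (5.2) gives
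$$(\eta\partial_t\pm\partial_x)Y^\pm=r_\pm(Y^\pm-Y^\mp)\le r_\pm Y^\pm,\qquad r_\pm=\frac1{2\eta}+\frac{\eta\psi_t\pm\psi_x}{\psi}>0 .$$
If $Y^\pm(p)=0$, then $Y^\pm$ remains zero along the forward characteristic until it meets $\mathcal N$ or $\Omega^c$. But $Y^\pm\ge M/2$ on $\Omega^c$. On $\mathcal N$, (5.5) gives $Y\ge\sigma^2\hat\psi\omega>\eta|w\psi|$. This is a contradiction, so $M\le B/\delta$.

The proof of Lemma 5.2, with $B/\delta$ in place of $M$, gives $a|w|\le CB/\delta$. We use this where $\rho\le1$, and (5.6) elsewhere. Since $\rho\le CL$, we get $|w|\le C_{\kappa}L^{3/2}B$ in $\Omega$. Finally, write the equation as $\mathcal L_1^*w=(2-3u^2)w$. The backward evolution of $\mathcal L_1^*$ is exponentially stable and gains one derivative. Eight applications of Duhamel's formula give (5.1). ∎

## 6. The linearized evolution

From now on $\eta<\eta_0$ is fixed, and constants may depend on it. We denote the singular values (approximation numbers) of a bounded operator by $s_1\ge s_2\ge\cdots$. The product $s_1\cdots s_n$ is submultiplicative [T, Ch. V].

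**Proposition 6.1.** *Given $\theta,\beta>0$, there are integers $\Lambda,j_0$ such that the following holds for large integers $T_0$ and $L=T_0^2$. For every $u\in\mathcal K$, $u\not\equiv\pm1$, there is a time $T=\Lambda^jT_0$, $1\le j\le j_0$, with this property. The solutions of $\mathcal L^*w=0$ which are supported in $|x|\le L+L^{2/3}$ at time $-T_0$ satisfy*
$$\|w\|_{-T}\le e^{-\beta T_0}\|w\|_{-T_0}$$
*after imposing at most $2L(1/\pi+C\theta)$ conditions.*

We use the time $s=-t$, and index norms by $s$ in the proof. Put $L_1=L+2L^{2/3}$. For $s\le T$ the solutions are supported in $|x|\le L_1-1$. We may thus regard them as solutions, on the circle of length $2L_1$, of
$$\eta^2w_{ss}+w_s=A(s)w,\qquad A(s)=\partial_x^2+1-3\chi u^2,$$
where $\chi(x)$ is a cutoff. Let $\tau=[\log^2T]$. Call a window $[s_0-\tau,s_0+\tau]$ *good* if the integral of $u_t^2$ over it and over $|x|\le L_1$ is at most $LT^{-1/2}$.

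**Lemma 6.2.** *There is $\lambda=\lambda(\theta)>0$ such that, in a good window:*

(a) *at most $2L(1/\pi+\theta)$ conditions imply $\|w\|_{s_0}\le Ce^{-\lambda\tau}\|w\|_{s_0-\tau}$;*

(b) *at most $\theta L$ conditions imply $\|w\|_{s_0}\le Ce^{-\lambda\tau}(\|w\|_{s_0-\tau}+\|w\|_{s_0+\tau})$.*

**Proof.** Let $S$ be the time-one map of the equation frozen at $s_0$. To each eigenvalue $\mu\ge-1$ of $A(s_0)$ we associate a *rate*, the larger root $z$ of $\eta^2z^2+z=\mu$. By the spectral theorem, there is a uniformly equivalent Hilbert norm with the following property. The phase space is the orthogonal sum of the corresponding eigenvectors of $S$, with eigenvalues $e^z$, and of an invariant subspace on which $\|S\|\le e^{-1/2}$.

Since $A(s_0)\le\partial_x^2+1$, there are at most $CL$ rates. At most $\frac{2L_1}\pi\sqrt{1+2\lambda}+1$ of them are $\ge-2\lambda$.

For small $\lambda$, at most $\theta L/2$ rates lie in $[-2\lambda,2\lambda]$. Indeed, impose $\phi=\phi'=0$ at about $\theta L/5$ equally spaced points. Gronwall's inequality then gives $\|\phi\|_2\le C_\theta\|A(s_0)\phi\|_2$.

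Let $S_i$ be the true time-one maps in the window, and let $f=A(s)-A(s_0)$. Multiplication by $f$, from $H^8$ to $H^7$, has Hilbert–Schmidt norm at most $C\|f\|_{H^7}$. Moreover
$$\|f\|_{H^7}^2\le\|f\|_2\|f\|_{H^{14}}\le C(\tau LT^{-1/2})^{1/2}L^{1/2}\le CLT^{-1/5}.$$
By Duhamel's formula, $\|S_i-S\|\le T^{-1/20}$ on a subspace of codimension $CLT^{-1/10}$.

Choose $\nu_\pm$, with $\pm\nu_\pm\in[\lambda,2\lambda]$, such that only $O(LT^{-1/30})$ rates lie within $T^{-1/30}$ of them. At each step in the window, we require that the state lie in the subspace just found, and that its components with those rates vanish. This amounts to $o(L)$ conditions.

For $\nu=\nu_\pm$, let $w^>$ be the part of the state with rates above $\nu$, and $w^<$ the rest. The gap $T^{-1/30}$ dominates the perturbation $T^{-1/20}$. Hence, once $\|w^>\|\ge\|w^<\|$, this inequality persists, and $\|w^>\|$ is multiplied by at least $e^\nu$ at each step. As long as it fails, $\|w^<\|$ is multiplied by at most $e^\nu$.

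For (a), require that the components with rates above $\nu_-$ vanish at $s_0$. For (b), require this only for the rates in $[\nu_-,\nu_+]$. The two splittings then agree at $s_0$. We use $\nu_+$ forwards if $\|w^>\|\ge\|w^<\|$ at $s_0$, and $\nu_-$ backwards otherwise. ∎

**Proof of Proposition 6.1.** Take $j_0$ large. By (2.2), one of the intervals $[\Lambda^{j-1}T_0,\Lambda^jT_0]$ carries dissipation at most $CL/j_0$. On this interval, which we write as $[T/\Lambda,T]$, Proposition 5.1 holds with at most $\theta L$ conditions. We impose them.

Divide the interval into windows. By (2.2), all but $CT^{1/2}$ of them are good. Impose Lemma 6.2(a) in the last good window $[s_*,s_*+2\tau]$. For $s\le s_*$ in the interval, (5.1) gives
$$\|w\|_{s_*}\le T^C\big(\|w\|_s+Ce^{-\lambda\tau}\|w\|_{s_*}\big).$$
The last term can be absorbed. Using (5.1) again, we obtain
$$\|w\|_{s'}\le T^C\|w\|_s\qquad\text{for }T/\Lambda\le s\le s'\le s_*.\tag{6.1}$$

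Restrict the evolution to the solutions satisfying the conditions imposed so far, and let $n=\lceil\theta L\rceil$. Across any window before $s_*$ we have $s_1\le T^C$, by (6.1). Across a good one, (6.1) and Lemma 6.2(b) give $s_{n+1}\le T^Ce^{-\lambda\tau}$. Hence
$$s_1\cdots s_{2n}\le T^{Cn}e^{-\lambda\tau n}.$$
There are at least $T/(5\tau)$ good windows, and $\tau\gg\log T$. So the evolution from $T/\Lambda$ to $s_*$ has $s_{2n}\le e^{-\lambda T/10+o(T)}$.

The times in $[T_0,T/\Lambda]$ and $[s_*,T]$ contribute a factor at most $e^{CT/\Lambda+o(T)}$. For large $\Lambda$, the product is less than $e^{-\beta T_0}$. ∎

Let $X=H^1(\mathbb R)\times L^2(\mathbb R)$.

**Corollary 6.3.** *In the same situation, there is a subspace of $X$ of codimension at most $2L(1/\pi+C\theta)$ with the following property. If $\mathcal L\xi=0$, and the data $\xi_*$ of $\xi$ at time $-T$ lie in this subspace, then*
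$$\Big|\int(f_1\xi+f_2\xi_t)(x,t)\,dx\Big|\le e^{(C-\beta)T_0}\|f\|_{H^8}\|\xi_*\|_X$$
*for all $t\in[-T_0,0]$ and all $f$ supported in $|x|\le L+\frac12L^{2/3}$.*

**Proof.** The pairing $\int(w\xi+\eta^2(w\xi_t-w_t\xi))\,dx$ is conserved. Represent the functional by an adjoint solution, and evolve it to time $-T_0$ at the cost $e^{CT_0}$. Decompose it there along the subspace of Proposition 6.1 and its orthogonal complement. It suffices to require that $\xi$ annihilate this complement. ∎

## 7. Covering the attractor

The next lemma is a version of Yomdin's quantitative Sard theorem [Y1]. We give a proof because we need the dependence on the dimension.

**Lemma 7.1.** *Let $\Psi:\mathbb R^n\to\mathbb R^{2n}$ be a polynomial map of degree at most $d$, whose first $n$ components are the identity. Let $\Pi$ be the projection onto some of the coordinates of $\mathbb R^n$, and let $\varepsilon\le1$. Let $\Sigma$ be a set of points at which $|\Psi|\le1$, and at which $|\Pi v|\le\varepsilon|D\Psi\,v|$ on some subspace of codimension at most $k$. Then $\Pi\Sigma$ is covered by $(Cnd)^n\varepsilon^{-k}$ cubes of side $\varepsilon$.*

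**Proof.** Put $A=D\Psi^{\mathsf T}D\Psi\ge1$ and $\mathcal J^2=\det(A+\varepsilon^{-2}\Pi)/\det A$. If $s_j\le1$ are the singular values of $\Pi A^{-1/2}$, then $\mathcal J^2=\prod(1+s_j^2/\varepsilon^2)$. Hence $\mathcal J\le\mathcal J_0=2^{n/2}\varepsilon^{-k}$ on $\Sigma$. Also, on every linear subspace, the Jacobian of $\Pi/\varepsilon$ is at most $\mathcal J$ times that of $D\Psi$.

Consider the proper function
$$P(z)=|\Psi|^2+\mathcal J^2/\mathcal J_0^2-\mathbf c\cdot z,\qquad|\mathbf c|\le1 .$$
We have $P\le3$ on $\Sigma$. Where $P\le3$, we have $|\Psi|\le3$ and $\mathcal J\le2\mathcal J_0$.

For a subset $I$ of the coordinates of $\Pi$, let $\Gamma_I=\{\partial_iP=0\text{ for all }i\notin I\}$. For generic $\mathbf c$, every $\Gamma_I$ is a manifold of dimension $|I|$, cut out transversally by polynomials of degree at most $6nd$. Project $\Psi(\Gamma_I)$ onto the coordinate planes of dimension $|I|$. The area formula and Bézout's theorem bound the volume of $\Psi(\Gamma_I\cap\{P\le3\})$ by $4^n6^n(6nd)^n$.

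Take a randomly shifted grid of side $\varepsilon$. For each closed cube $Q$ meeting $\Pi\Sigma$, minimize $P$ on $\Pi^{-1}Q$. For some $I$, the minimizer lies in $\Gamma_I\cap\{P\le3\}$ and has its $I$-coordinates on the grid. One point serves at most $2^n$ cubes.

By the area formula, the expected number of such points is the integral over $\Gamma_I\cap\{P\le3\}$ of the Jacobian of $z\mapsto z_I/\varepsilon$. This is at most $2\mathcal J_0$ times the volume just bounded. Summing over $I$ proves the lemma. ∎

We next reduce the flow over a time $\tau$ to $O(L)$ variables.

**Lemma 7.2.** *Let $D$ be the linearized flow along $\bar u\in\mathcal K$ over a time $\tau$, followed by a fixed-shape cutoff supported in $|x|\le2L$. Assume $\tau$ is large and $\tau/\eta\le L$. There is an orthogonal projection $P$ in $X$, of rank at most $CL$, with $\|D(1-P)\|\le e^{-c\tau}$. Its range consists of functions with spectrum in $|k|\le e^{C\tau}$.*

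**Proof.** Let $S_0(t)$ be the exponentially stable flow of $\mathcal L_1$. Split the time into steps of a large fixed length. By finite speed of propagation, we may insert after each step a cutoff equal to 1 on $|x|\le3L$.

By Duhamel's formula, each step is then the sum of an operator of norm at most $1/4$ and one of Hilbert–Schmidt norm at most $C\sqrt L$. Here we use that multiplication by a bounded function with support of length $CL$ has Hilbert–Schmidt norm $O(\sqrt L)$ from $H^1$ to $L^2$. So $s_j\le1/4+C\sqrt{L/j}$ for each step. For $n=C'L$ with $C'$ large, $(s_1\cdots s_n)^{1/n}\le1/2$. Hence $s_n(D)\le e^{-c\tau}$.

On functions with spectrum in $|k|\ge k_*$, Duhamel's formula gives $\|D\|\le C\|S_0(\tau)\|+e^{C\tau}/k_*$. Take $k_*=e^{C'\tau}$, and apply the bound on $s_n$ to the restriction of $D$ to $|k|\le k_*$. ∎

**Proposition 7.3.** *One has $\limsup_{\varepsilon\to0}H_\varepsilon/\log(1/\varepsilon)\le1/\pi$.*

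**Proof.** Fix $\theta>0$, and let $\ell=\log(1/\varepsilon)$ be large. Put $\tau=[K\log\ell]$, where the constant $K$ is chosen last. Let $T_0$ be the least multiple of $\tau$ with $e^{-cT_0}\le\varepsilon$, where $c$ is the rate in (7.1) below. Put $L=T_0^2$.

Choose $\beta$ so that the factor $e^{(C-\beta)T_0}$ in Corollary 6.3 is at most $\varepsilon^2$. We discard $u\equiv\pm1$, and split $\mathcal K$ into $j_0$ parts according to the value of $T$. Fix one part, and let $T_1=C_1T$ with a large integer $C_1$. Note that $T_1=O(\ell)$, with a constant independent of $K$.

*Step 1: Reduction to finitely many variables.* Let $t_i=-T_1+i\tau$ for $0\le i\le m=T_1/\tau$. Let $\chi_i$ equal 1 on $|x|\le L+|t_i|(1+1/\eta)$ and vanish at distance 1 from this interval. For $u,\bar u\in\mathcal K$ put
$$\xi_i=\chi_i\,(u-\bar u,\ u_t-\bar u_t)(\cdot,t_i)\in X .$$
By finite speed of propagation, $\xi_{i+1}=F_i(\xi_i)$. Here $F_i$ is the flow of the difference from $\bar u$, followed by multiplication by $\chi_{i+1}$. Since $H^1$ is an algebra, $F_i$ is holomorphic and bounded by 1 on a complex ball of radius $e^{-C\tau}$.

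Let $P_i$ be given by Lemma 7.2 for $DF_i(0)$, and put $P_m=0$. By Cauchy's estimates there is $\varrho=e^{-C\tau}$ such that, on the ball of radius $2\sqrt\varrho$,
$$\|DF_i(1-P_i)\|\le e^{-c\tau},\qquad\|DF_i\|+\|D^2F_i\|\le e^{C\tau},\tag{7.1}$$
and such that $\|F_i(\xi)\|\le\sqrt\varrho/2$ for $\|\xi\|\le\varrho$. The sum $n$ of the ranks of the $P_i$ is at most $CLT_1/\tau$.

Since $\varrho$ is a power of $\ell$, Proposition 3.1 splits our solutions into $\exp(o(L\ell))$ classes in which $\|\xi_i\|\le\varrho/(4m+4)$ for all $i$. Here $\bar u$ is a fixed member of the class. We now work in one class.

For $z=(z_i)\in\mathbb C^n$, with $z_i$ in the range of $P_i$ and $|z|\le\varrho$, define
$$q_0=0,\qquad q_{i+1}=(1-P_{i+1})F_i(z_i+q_i),\qquad R_i=z_{i+1}-P_{i+1}F_i(z_i+q_i).$$
By (7.1), these functions are holomorphic, with $\|q_i\|\le\sqrt\varrho$ and $\|Dq_i\|\le e^{C\tau}$. Let $R=(R_i)_{t_i\ge-T}$. Then $|R|\le1$.

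To each $u$ in the class we associate $z=(P_i\xi_i)$, so that $|z|\le\varrho/4$. By (7.1),
$$\|\xi_i-z_i-q_i(z)\|\le e^{-c(T_1-T)}\quad\text{for }t_i\ge-T,\qquad|R(z)|\le e^{-cT_1/2}.\tag{7.2}$$
A Taylor polynomial $\tilde R$ of degree $d\le CT_1$ approximates $R$ and $DR$ within $e^{-cT_1}$ on $|z|\le\varrho/4$. Put
$$\Psi(z)=\big(z,\ e^{cT_1/3}\tilde R(z)\big),$$
padded with zeros. Then $|\Psi|\le1$ at the points associated with solutions.

*Step 2: The rank condition.* Let $\Pi z=(z_i)_{t_i\ge-T_0}$. Let $z$ be associated with $u$. For $v\in\mathbb R^n$, put $\dot\xi_i=v_i+Dq_i(z)v$. For $t_i\ge-T$, (7.1) and (7.2) give
$$\dot\xi_{i+1}=DF_i(z_i+q_i)\dot\xi_i+DR_i\,v=DF_i(\xi_i)\dot\xi_i+O\big(e^{-cT_1/3}|D\Psi\,v|\big).$$
Now $DF_i(\xi_i)$ is the linearized flow along $u$, followed by $\chi_{i+1}$. Let $\xi$ solve $\mathcal L\xi=0$, with data at time $-T$ equal to the $\dot\xi_i$ of that time. If $C_1$ is large, it follows that
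$$\|\dot\xi_i-\chi_i(\xi,\xi_t)(\cdot,t_i)\|\le\varepsilon^2|D\Psi\,v| .$$

We have $v_i=P_i\dot\xi_i$. By Lemma 7.2, the components of $P_i\chi_i$ are functionals of the kind treated in Corollary 6.3, with $\|f\|_{H^8}\le e^{C\tau}$. Therefore, on a subspace of codimension $k\le2L(1/\pi+C\theta)$,
$$|\Pi v|\le\ell^{C(1+K)}\varepsilon^2|D\Psi\,v|\le\varepsilon|D\Psi\,v| .$$

*Step 3: Counting.* By Lemma 7.1, the points $\Pi z$ lie in $(Cnd)^n\varepsilon^{-k}$ cubes of side $\varepsilon$. Consider two solutions in the same class and the same cube. By (7.1), their vectors $\xi_m$ differ by at most $e^{C\tau}\sqrt n\,\varepsilon+e^{-cT_0}$. By interpolation with Lemma 2.2, their distance at time 0 in $W^{1,\infty}\times L^\infty$ on $[-L,L]$ is at most $\varepsilon^{1-\theta}$.

Since $\log(Cnd)\le C\log\ell$, we have $n\log(Cnd)\le CLT_1/K$. This is at most $\theta L\ell$ for large $K$. Altogether,
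$$\log N_L(\varepsilon^{1-\theta})\le2L\,(1/\pi+C\theta)\log(1/\varepsilon).$$
The assertion follows from (1.2), as $\theta$ is arbitrary. ∎

## 8. The ε-entropy and the topological entropy

### 8.1. The lower bound

As in [CE1, Z1], we use the unstable manifold of $u=0$.

**Proposition 8.1.** *For every $\Delta>\pi$ there is $r>0$ such that every real sequence with $|c_j|\le r$ has the form $c_j=u(j\Delta,0)$, $j\in\mathbb Z$, for some $u\in\mathcal K$.*

**Proof.** Choose $\pi/\Delta<k_1<1$, and a real Schwartz function $\phi$ with spectrum in $[-k_1,k_1]$ and $\phi(j\Delta)=\delta_{j0}$. For $|k|<1$, let $\lambda(k)$ be the positive root of $\eta^2\lambda^2+\lambda=1-k^2$. Fix $0<2\mu<\lambda(k_1)$. For a bounded sequence $c$, the function
$$u_c=\sum_jc_j\,\big(e^{t\lambda(-i\partial_x)}\phi\big)(x-j\Delta)$$
solves $\mathcal L_{-1}u_c=0$. It satisfies $|u_c|\le C\|c\|_\infty e^{\mu t}$ for $t\le0$.

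For $\nu=\mu,2\mu$, the symbol $p_\nu$ of $e^{-\nu t}\mathcal L_{-1}e^{\nu t}$ vanishes only at zero time frequency and $k=\pm k_\nu$, where $\lambda(k_\nu)=\nu$. Moreover, $1/(p_\nu+2)$ is the Fourier transform of $e^{-\nu t}G_1\in L^1$. By Wiener's lemma, there is $E_\nu\in L^1(\mathbb R^2)$ with $\hat E_\nu p_\nu=1$ outside any prescribed neighborhood of the zeros.

Let $\vartheta$ be a smooth, compactly supported, even multiplier in $x$, equal to 1 near $\pm k_{2\mu}$ and to 0 near $\pm k_\mu$. For $f$ supported in $t\le0$, put
$$\mathcal Rf=\operatorname{Re}\Big[e^{\mu t}E_\mu*(e^{-\mu t}\vartheta f)+e^{2\mu t}E_{2\mu}*\big(e^{-2\mu t}(1-\vartheta)f\big)\Big].$$
Then $\mathcal L_{-1}\mathcal Rf=f$. If $|f|\le e^{3\mu t}$, then $|\mathcal Rf|\le Ce^{\mu t}$ for $t\le0$.

For small $c$, we solve $u=u_c-\mathcal R(\mathbf 1_{t\le0}u^3)$ by contraction in the norm $\sup_{t\le0}e^{-\mu t}|u|$. By the proof of Lemma 2.2, $u$ is smooth and extends to an element of $\mathcal K$. The map $c\mapsto(u(j\Delta,0))_j$ fixes 0. It differs from the identity of $\ell^\infty$ by a map with Lipschitz constant $O(\|c\|_\infty^2)$. Its image therefore contains a ball around 0. ∎

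### 8.2. The ε-entropy

**Theorem 8.2.** *There is $\eta_0>0$ such that, for every $0<\eta<\eta_0$, the $\varepsilon$-entropy per unit length of the attractor of (1.1) satisfies*
$$H_\varepsilon=\Big(\frac1\pi+o(1)\Big)\log\frac1\varepsilon\qquad\text{as }\varepsilon\to0 .$$

**Proof.** The upper bound is Proposition 7.3. For $\varepsilon<r$, Proposition 8.1 gives $N_L(\varepsilon)\ge(r/\varepsilon)^{2L/\Delta-1}$. Hence $H_\varepsilon\ge\Delta^{-1}\log(r/\varepsilon)$. Let $\varepsilon\to0$, and then $\Delta\to\pi$. ∎

### 8.3. The topological entropy

Let $N_{L,T}(\varepsilon)$ be the least number of subsets covering $\mathcal K$ on each of which $(u,u_x,u_t)$ varies by at most $\varepsilon$, uniformly on $[-L,L]\times[-T,0]$. The topological entropy per unit length of [CE2, CE3] is, up to normalization,
$$h=\lim_{\varepsilon\to0}\lim_{L\to\infty}\lim_{T\to\infty}\frac{\log N_{L,T}(\varepsilon)}{2LT}.$$

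**Theorem 8.3.** *For $0<\eta<\eta_0$ one has $h=0$.*

**Proof.** The numbers $N_{L,T}(\varepsilon)$ are submultiplicative in $L$ and in $T$. So the two inner limits equal the infimum over $L$ and $T$. By Proposition 3.1 with $L=T$, this infimum is at most $T^{-1/20}$ for all large $T$. ∎
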